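# Neutral meson mixing at one loop in 3-3-1 models: a gauge-independent amplitude and a mixing-independent bound on the exotic quark masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain, in 3-3-1 models with arbitrary $\beta$, the one-loop contributions to $K$, $D$ and $B$ mixing that are not proportional to tree-level $Z'$ exchange. We work at order $1/v_\chi^2$ and neglect the ordinary Yukawa couplings inside loops. These contributions appear when the two exotic quarks of equal charge have different masses. The bilepton boxes alone are gauge dependent, but together with the $Z'$ penguins they give a gauge-independent result in closed form. We prove that no choice of quark mixing can hide this amplitude. For perturbative Yukawa couplings, heavy extra scalars and $0.8\le v_\chi/\text{TeV}\le 9$, meson mixing requires $|m_{j_1}-m_{j_2}|<v_\chi^2/(4.7\text{ TeV})$. The underlying bound on the loop function is optimal within a factor 1.6.

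## I. INTRODUCTION

The Standard Model (SM) accounts well for the measured flavor changing processes, but it does not explain the number of families. The particles of a larger theory may be produced at colliders or detected through their virtual effects. Neutral meson mixing is especially sensitive to the latter, since the SM generates it only through loops.

In the 3-3-1 models [1,2], including the version with heavy leptons (331HL) [3], anomaly cancellation relates the number of families to the number of colors. It also puts one quark family in a different representation from the other two, so that a $Z'$ boson changes flavor at tree level. The resulting limits depend strongly on unknown mixing matrices [4]. In the model with right-handed neutrinos, Escalona *et al.* [5] found limits on $M_{Z'}$ that range from more than 100 TeV down to about 0.5 TeV, the latter when the mixing is confined to the up quarks.

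These models also contain exotic quarks and vector bileptons, which contribute at one loop. Box diagrams with these particles were added to the tree amplitude in Refs. [6,7]. Correia and Pleitez [8] evaluated the boxes of the 331HL model and obtained $v_\chi>820$ GeV for the scale of $SU(3)_L$ breaking. They worked in the Feynman gauge, used one numerical set of mixing matrices, and took the exotic quarks $j_1$ and $j_2$ to be degenerate.

Here we remove these three restrictions and allow any value of $\beta$. For degenerate quarks we find that the loops only rescale the tree amplitude. For unequal masses they generate a second flavor structure, which cannot be small in $K$ and $D$ mixing at the same time. This leads to a bound that holds for every quark mixing, including the aligned case of Ref. [5].

Two ideas are taken from earlier work. Barenboim and Botella [9] showed, for vector-like quarks, that a tree-level flavor changing $Z$ coupling interferes with loops through the Inami-Lim function $Y_0$. We find the same structure in a different gauge sector. Blum *et al.* [10] combined $K$ and $D$ mixing to bound non-degeneracy in a two-family setting, which applies when there are no cancellations involving the third family [11]. In 3-3-1 models the tree and loop amplitudes can cancel each other, and our proof allows for this with three families.

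The paper is organized as follows. Section II fixes the couplings. In Sec. III we derive the effective Hamiltonian, and in Sec. IV we prove the bound and give numerical values. Our conclusions are in Sec. V. Appendices A and B contain the inequalities for the flavor matrices and the loop integrals, and Appendix C treats the neutral scalars.

## II. THE MODEL

The electric charge is $Q=T_3+Y$, with $Y=\beta T_8+X$ and $\beta^2t_W^2<1$. The 331HL model has $\beta=-\sqrt3$. The left-handed quarks form two antitriplets $Q_{mL}=(d_m,-u_m,j_m)^T_L$, $m=1,2$, and one triplet $Q_{3L}=(u_3,d_3,J)^T_L$. We do not assume that the triplet is the heaviest family.

The scalar triplets $\chi,\eta,\rho$ have vacuum expectation values $v_\chi/\sqrt2$, $v_\eta/\sqrt2$ and $v_\rho/\sqrt2$, with $v^2=v_\eta^2+v_\rho^2\ll v_\chi^2$. When exotic and ordinary quarks have equal charges, we assume the usual discrete symmetry that forbids their mixing.

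### A. Yukawa interactions

The quark couplings are

$$-\mathcal L_Y=y_m\bar Q_{mL}\chi^*j_{mR}+y_J\bar Q_{3L}\chi J_R+\bar Q_{mL}(G_{m\alpha}\rho^*u_{\alpha R}+\tilde G_{m\alpha}\eta^*d_{\alpha R})+\bar Q_{3L}(F_\alpha\eta u_{\alpha R}+\tilde F_\alpha\rho d_{\alpha R})+\text{H.c.}\tag1$$

We have rotated the antitriplets so that $j_{1,2}$ are mass eigenstates, with $m_{j_m}=y_mv_\chi/\sqrt2$. The exotic mixing angle and phase are thus part of the unitary matrix $V_L^D$.

Let $e_1,e_2,n$ be the columns of $V_L^D$. They give the components of $d_1,d_2,d_3$ along $d,s,b$. We define the Hermitian matrices

$$\lambda=nn^\dagger,\qquad\lambda^{(m)}=e_me_m^\dagger,\qquad\mu=\tfrac12\big(\lambda^{(1)}-\lambda^{(2)}\big).\tag2$$

For $i\ne j$, unitarity gives $\lambda^{(1,2)}_{ij}=\pm\mu_{ij}-\lambda_{ij}/2$. For up quarks, $n$ and $e_m$ are multiplied by $V_{\rm CKM}$.

The down-quark mass matrix $M$ receives $\lambda M$ from $\rho$ and $(1-\lambda)M$ from $\eta$. The flavor changing neutral scalar couplings are therefore (see also Ref. [5])

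$$-\mathcal L_{S^0}=\sum_{i\ne j}\lambda_{ij}\,m_j\,\Phi\,\bar d_{iL}d_{jR}+\text{H.c.},\qquad\Phi=\sqrt2\Big(\frac{\rho^0}{v_\rho}-\frac{\eta^{0*}}{v_\eta}\Big),\tag3$$

and similarly for up quarks. The right-handed mixing matrices do not appear.

### B. Fermion-vector boson interactions

At leading order in $v/v_\chi$ the bileptons $V$ and $U$ have mass $M_V=gv_\chi/2$. The boson $V$ connects $d_{mL}$ to $j_{mL}$, and $U$ connects $d_{3L}$ to $J_L$, both with strength $g/\sqrt2$. The $Z'$ couples to $g_{Z'}N$, where

$$N=\tfrac{\sqrt3}{2}\big(T_8-\beta t_W^2Y\big),\qquad g_{Z'}=\frac{g}{\sqrt r},\qquad r=\tfrac34(1-\beta^2t_W^2),\qquad M_{Z'}=\frac{g_{Z'}v_\chi}2.\tag4$$

The charges satisfy $N(\chi^0)=-\frac12$ and

$$N(d_{3L})-N(d_{mL})=\tfrac12,\qquad N(j_{mL})-N(j_{mR})=\tfrac12,\qquad N(j_{mL})-N(d_{mL})=r.\tag5$$

## III. EFFECTIVE HAMILTONIAN

We keep the terms of order $1/v_\chi^2$ and set the ordinary Yukawa couplings to zero inside loops. Leaving aside scalar exchange for the moment, only one operator is then generated:

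$$\mathcal H^{\Delta F=2}_{\rm eff}=\mathcal C_{ij}\,(\bar q_{iL}\gamma^\mu q_{jL})^2+\text{H.c.}\tag6$$

By $SU(2)_L$ invariance, $\mathcal C_{ij}$ is the same function of the flavor matrices for up and down quarks, so we compute it for the latter. The off-diagonal $Z'$ charge is $N_{ij}=\lambda_{ij}/2$, and hence

$$\mathcal C^{\rm tree}_{ij}=\frac{g_{Z'}^2N_{ij}^2}{2M_{Z'}^2}=\frac{\lambda_{ij}^2}{2v_\chi^2}.\tag7$$

The one-loop diagrams fall into four classes:

i) boxes with two $V$ bosons, or their Goldstone bosons, and the quarks $j_m,j_n$;

ii) $Z'$ exchange with one vertex or external leg corrected by a $V$–$j_m$ loop;

iii) boxes and vertex corrections with $J$, with the $Z'$ or with SM gauge bosons, and corrections to the $Z'$ propagator;

iv) penguins in which a SM gauge boson is exchanged between the quark lines.

No box contains both $J$ and $j_m$, because they couple to down quarks through different bileptons. Class iv) has a flavor-universal vertex and cannot give $\Delta F=2$. Class iii) distinguishes only the triplet from the antitriplets, so it is proportional to $\lambda_{ij}^2$.

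We fix the renormalized $v_\chi$ by requiring that the coefficient of $\lambda_{ij}^2$ keep the value (7). A different definition would change the remaining terms only at two loops. Below, $\doteq$ means equality up to terms proportional to $\lambda_{ij}^2$, and

$$\kappa=\frac{g^2}{16\pi^2},\qquad x_m=\frac{m_{j_m}^2}{M_V^2}.$$

### A. Boxes with two bileptons

The fields $(j_m,d_m,V,G_V)$ have the same couplings as $(t,b,W,G_W)$ in the SM, with $v$ replaced by $v_\chi$. In an $R_\xi$ gauge, therefore,

$$2v_\chi^2\,\mathcal C^{\rm box}_{ij}=\kappa\sum_{m,n}\lambda^{(m)}_{ij}\lambda^{(n)}_{ij}F(x_m,x_n;\xi),\tag8$$

where $F$ is the unsubtracted SM box function. We write it as

$$F(x,y;\xi)=S_0(x,y)+4B(x,\xi)+4B(y,\xi)+F(0,0;\xi).$$

The doubly subtracted part $S_0$ does not depend on $\xi$ [12,13]. It is given in Appendix B.

The function $B$ comes from boxes with one massless quark line, to which Goldstone bosons do not attach. Let $t$ be the Euclidean $k^2/M_V^2$. The vector propagator is $p\,\delta_{\mu\nu}+q\,k_\mu k_\nu/k^2$, with $p=1/(1+t)$ and $q=\xi/(t+\xi)-p$. The Dirac algebra gives weights $1$, $2$ and $\frac14$ to the terms $p^2$, $pq$ and $q^2$, so that

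$$4B(x,\xi)=F(x,0;\xi)-F(0,0;\xi)=-x\int_0^\infty dt\,\frac{p^2+2pq+q^2/4}{t+x}.\tag9$$

In the SM, $B$ drops out of meson mixing by the GIM mechanism. Here the sum over $m$ runs over two families only and gives $\sum_m\lambda^{(m)}_{ij}=-\lambda_{ij}$. Thus

$$2v_\chi^2\,\mathcal C^{\rm box}_{ij}\doteq\kappa\sum_{m,n}\lambda^{(m)}_{ij}\lambda^{(n)}_{ij}S_0(x_m,x_n)-8\kappa\lambda_{ij}\sum_m\lambda^{(m)}_{ij}B(x_m,\xi).\tag{10}$$

For large $\xi$, Eq. (9) behaves as $B\simeq-(x/16)\ln\xi$. The boxes alone can therefore be made arbitrarily large by a change of gauge.

### B. $Z'$ penguins

We use the following SM result [12,13]. For an internal up-type quark with $x=m^2/M_W^2$, the $Z$ vertex and external-leg diagrams at zero momentum shift the charge $T_3-s_W^2Q$ of its left-handed partner by $2\kappa C(x,\xi)$ plus an $x$-independent constant. The function $C$ does not depend on $s_W$, and

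$$C(x,\xi)-B(x,\xi)=Y_0(x)$$

for every $\xi$.

This result carries over to class ii). By Eq. (5), the fields $V$, $G_V$ and $\chi^0$ have $N=r$, $r-\frac12$ and $-\frac12$. These are the $Z$ charges of $W^+$, $G_W^+$ and the neutral Higgs field, with $c_W^2$ replaced by $r$. Hence the $Z'VV$, $Z'G_VG_V$ and $Z'VG_V$ vertices have the SM form.

The charges of $j_{mL}$, $j_{mR}$ and $d_{mL}$ differ from those of $t_L$, $t_R$ and $b_L$ by one common constant. That constant multiplies the conserved quark-number current, whose vertex and leg corrections cancel by the Ward identity.

Since $C$ does not depend on $r$, for every $\beta$ the shift of the $Z'$ charge is

$$\delta N_{ij}=2\kappa\sum_m\lambda^{(m)}_{ij}C(x_m,\xi)+\text{const}\times\lambda_{ij}.$$

Inserting this in Eq. (7), we obtain

$$2v_\chi^2\,\mathcal C^{\rm peng}_{ij}\doteq8\kappa\lambda_{ij}\sum_m\lambda^{(m)}_{ij}C(x_m,\xi).\tag{11}$$

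### C. The full amplitude

The gauge parameter cancels in the sum of Eqs. (10) and (11), where only $C-B=Y_0$ appears.

Tree-level scalar exchange, including that of the 125 GeV state, is proportional to $\lambda_{ij}^2$ by Eq. (3). For a $CP$-conserving potential its effect on the meson $M$ amounts to multiplying Eq. (7) by a real factor $a_M$. This factor is close to one when the extra scalars are heavy (Appendix C).

Substituting $\lambda^{(1,2)}_{ij}=\pm\mu_{ij}-\lambda_{ij}/2$, we arrive at

$$\boxed{2v_\chi^2\,\mathcal C_{ij}=a_M\lambda_{ij}^2+2\tau\lambda_{ij}\mu_{ij}+\sigma^2\mu_{ij}^2}\tag{12}$$

with

$$\begin{aligned}\sigma^2&=\kappa\Delta,&\Delta&=S_0(x_1,x_1)-2S_0(x_1,x_2)+S_0(x_2,x_2),\\2\tau&=\kappa\,[E(x_1)-E(x_2)],&E(x)&=8Y_0(x)-S_0(x,x).\end{aligned}\tag{13}$$

Both $\sigma$ and $\tau$ vanish for $m_{j_1}=m_{j_2}$. In the degenerate case, therefore, the gauge and Goldstone boxes give no constraint separate from the tree-level one.

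From now on we assume

$$y_m^2\le4\pi,\qquad g\le0.66,\qquad0.9\le a_M\le1.1.\tag{14}$$

In Appendix B we prove that then

$$\frac{|m_{j_1}-m_{j_2}|}{4\pi v_\chi}\le\sigma\le0.28,\qquad|\tau|\le0.76\,\sigma.\tag{15}$$

The quadratic form (12) is thus positive definite for $\sigma\neq0$. With $\cos\alpha=\tau/(\sigma\sqrt{a_M})$, it factorizes as

$$2v_\chi^2\,\mathcal C_{ij}=\big(\sqrt{a_M}\,\lambda_{ij}+e^{i\alpha}\sigma\mu_{ij}\big)\big(\sqrt{a_M}\,\lambda_{ij}+e^{-i\alpha}\sigma\mu_{ij}\big).\tag{16}$$

For real mixing matrices this is at least $a_M\lambda_{ij}^2\sin^2\alpha\ge0.35\,a_M\lambda_{ij}^2$, so the loops cannot cancel the tree amplitude. With complex phases they can, and the bound below allows for this.

## IV. MASS DIFFERENCE IN THE PSEUDOSCALAR MESONS

We require $|\mathcal C_M|\le L_M$, with

$$(L_K,L_D,L_{B_d},L_{B_s})=(9.1,\ 5.7,\ 13,\ 200)\times10^{-7}\text{ TeV}^{-2}.\tag{17}$$

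The first two values combine the limits on the real and imaginary parts in Table I of Ref. [11]. The last two are about 34% and 24% of the SM amplitudes, and are looser than the fit of Ref. [14]. We neglect the QCD running between the matching scale and 1 TeV, which is common to all terms.

Let $w=v_\chi/\text{TeV}$ and $\epsilon_M=v_\chi\sqrt{2L_M}$. Then

$$(\epsilon_K,\epsilon_D,\epsilon_{B_d},\epsilon_{B_s})\le(1.35,\ 1.07,\ 1.62,\ 6.33)\times10^{-3}\,w.\tag{18}$$

Our main result is the following. *Under the assumptions (14), if the amplitude (12) satisfies the limits (17) for some unitary matrix $V_L^D$, then*

$$\boxed{\sigma\le0.001+0.0132\,w+0.00036\,w^2.}\tag{19}$$

For $0.8\le w\le9$ the right-hand side is below $w/60$. Equation (15) then gives

$$|m_{j_1}-m_{j_2}|<\frac{v_\chi^2}{4.7\text{ TeV}}.\tag{20}$$

### A. Proof of the bound

For $w\ge15$ the right-hand side of Eq. (19) is at least 0.28, and there is nothing to prove. We take $w<15$.

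Each factor in Eq. (16) is at least as large in modulus as the difference of the moduli of its two terms. Therefore

$$|\lambda_{ij}|\le1.055\,(\sigma|\mu_{ij}|+\epsilon_M),\qquad\sigma|\mu_{ij}|\le\epsilon_M+1.05\,|\lambda_{ij}|.\tag{21}$$

We write $z=|n_b|$ and $\ell=\sqrt{1-z^2}$.

*The $B$ systems leave two possibilities.* We add the first inequality in (21) in quadrature for $B_d$ and $B_s$, and use Eq. (A1) and $\sigma\le0.28$. This gives

$$(z-0.148)\,\ell\le1.055\times0.00654\,w<0.104.\tag{22}$$

The left-hand side is concave for $0.148\le z\le1$, and it exceeds 0.106 at both $z=0.26$ and $z=0.992$. Hence either $z<0.26$ or $z>0.992$.

*The case $z<0.26$ is excluded.* Equations (21) and (A3) give

$$|\lambda_{ij}|\le0.174\,|n_k|+1.24\,\epsilon_M,$$

where $k$ is the remaining flavor. Since $|n_t|\le z+0.044$, we find $|\lambda_{ds}|<0.071$ and $|\lambda_{uc}|<0.073$.

We now apply Eq. (A4) to the matrix $\lambda$. Its right-hand side is less than $0.071+0.073+0.045\times0.26+0.0002<0.16$. By Eq. (A2), its left-hand side is $0.219\,(\ell^4-4|\lambda_{ds}|^2)^{1/2}>0.20$. This is a contradiction.

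*For $z>0.992$ the tree amplitudes of $K$ and $D$ are small.* Now $\ell<0.127$, and Eq. (22) gives $|n_s|\le\ell\le0.0082\,w$. The $B_d$ inequality in (21), with $|\mu_{db}|\le\ell/2$, gives $|n_d|\le0.003\,w$. Rotating to the up basis,

$$|n_u|\le0.004+0.0049\,w,\qquad|n_c|\le0.043+0.0082\,w.$$

Consequently

$$|\lambda_{ds}|\le2.5\times10^{-5}\,w^2,\qquad|\lambda_{uc}|\le(17.2+24.4\,w+4.1\,w^2)\times10^{-5}.\tag{23}$$

*The loop amplitudes of $K$ and $D$ cannot both be small.* We apply Eq. (A4) to $\mu$ and use Eq. (A1):

$$0.219\,|\mu_{dd}-\mu_{ss}|\le|\mu_{ds}|+|\mu_{uc}|+0.0031.$$

If $|\mu_{ds}|\le0.2$, Eq. (A1) and concavity give

$$|\mu_{dd}-\mu_{ss}|\ge(0.992^2-4|\mu_{ds}|^2)^{1/2}\ge0.992-0.43\,|\mu_{ds}|.$$

It follows that

$$1.1\,|\mu_{ds}|+|\mu_{uc}|\ge0.214,\tag{24}$$

which also holds trivially for $|\mu_{ds}|>0.2$.

Finally, we multiply Eq. (24) by $\sigma$ and use the second inequality in (21), together with Eqs. (18) and (23):

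$$0.214\,\sigma\le1.1\,\epsilon_K+\epsilon_D+1.05\,\big(1.1|\lambda_{ds}|+|\lambda_{uc}|\big)\le(18.1+282\,w+7.2\,w^2)\times10^{-5}.$$

This implies Eq. (19) and completes the proof.

### B. A mixing that nearly saturates the bound

Take $n=(0,0,1)$ and $e_1=(\cos\theta,\sin\theta,0)$, with $0\le\theta\le\theta_C$, where $\theta_C$ is the Cabibbo angle. Both $B$ amplitudes vanish, and $\mathcal C_K$ is real. In the standard CKM parametrization,

$$\lambda_{ds}=0,\qquad|\lambda_{uc}|\le1.72\times10^{-4},\qquad|\mu_{ds}|=\tfrac12\sin2\theta,\qquad|\mu_{uc}|\le\tfrac12\sin2(\theta_C-\theta)+10^{-4}.$$

In particular, $|\mu_{ds}|+|\mu_{uc}|\le0.226$.

Choose $\theta$ so that $\sigma|\mu_{ds}|=\epsilon_K$, or take $\theta=\theta_C$ if this value is never reached. By Eq. (16), for $w\ge0.8$ all the limits (17) hold provided that

$$0.226\,\sigma+1.81\times10^{-4}\le\epsilon_K+\epsilon_D.$$

An allowed mixing therefore exists whenever

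$$\sigma\le0.0106\,w-0.001.\tag{25}$$

For $0.8\le w\le9$, the right-hand sides of Eqs. (19) and (25) differ by less than a factor 1.6.

### C. Numerical values

The table gives the limits implied by Eq. (19), for $g=0.64$ and $s_W^2=0.231$. The limits are in TeV and hold for every quark mixing.

| $m_{j_1}/M_V$ | $m_{j_2}/M_V$ | $\Delta$ | $\sigma$ | $v_\chi>$ | $M_{Z'}>$ ($\beta^2=3$) | $M_{Z'}>$ ($\beta^2=1/3$) |
|---|---|---|---|---|---|---|
| 2 | 1 | 0.578 | 0.039 | 2.6 | 3.1 | 1.0 |
| 4 | 2 | 1.67 | 0.066 | 4.3 | 5.1 | 1.7 |
| 4 | 1 | 3.92 | 0.101 | 6.4 | 7.5 | 2.5 |
| 6 | 2 | 5.99 | 0.125 | 7.7 | 9.0 | 3.0 |

The limits on $v_\chi$ are three to nine times the value 0.82 TeV found in Ref. [8] for degenerate quarks and a single mixing. At $v_\chi=0.82$ TeV, Eqs. (15) and (19) require $|m_{j_1}-m_{j_2}|<125$ GeV. The last column may be compared with the 0.5–0.6 TeV allowed at tree level in the aligned case of Ref. [5]. For $\beta^2=1/3$, direct searches can be more restrictive than these values.

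If the exotic mixing is not tuned, the constraint is much stronger. For $n=(0,0,1)$ and $\mu_{ds}=\frac12e^{i\delta}\sin2\theta$, the limit $|\text{Im}\,\mathcal C_K|<3.4\times10^{-9}\text{ TeV}^{-2}$ [11] and Eq. (15) give

$$|m_{j_1}-m_{j_2}|\,|\sin2\theta|\,\sqrt{|\sin2\delta|}<\frac{v_\chi^2}{480\text{ TeV}}.\tag{26}$$

This applies even though the tree amplitudes for $K$, $B_d$ and $B_s$ vanish identically.

## V. CONCLUSIONS

The loop corrections to meson mixing in 3-3-1 models that are not a rescaling of $Z'$ exchange are described by two gauge-independent numbers, $\sigma$ and $\tau$, which do not depend on $\beta$. Quark alignment can suppress the tree amplitude, but it cannot suppress the effect of a splitting between $j_1$ and $j_2$. A low value of $v_\chi$ therefore requires these quarks to be close in mass, whatever the mixing matrices are. The degeneracy assumed in Ref. [8] is, to the accuracy of Eq. (20), a consequence of the data.

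The bound is a statement about the one-loop amplitude (12). It gives no restriction for degenerate quarks, and it does not cover light scalars tuned to violate Eq. (14). We have omitted terms of order $v^2/v_\chi^4$ and loops with ordinary Yukawa couplings. Any such extra amplitude $R_M$ can be included by replacing $L_M$ with $L_M+|R_M|$ and repeating the steps of Sec. IV A. The numerical constants also inherit the long-distance uncertainties of $\Delta m_K$ and $\Delta m_D$ contained in Eq. (17).

## APPENDIX A: MATRICES

From Eq. (2), $\text{Tr}\,\mu=0$, and the matrix square of $\mu$ is $(1-\lambda)/4$. The $bb$ entry of this relation reads

$$|\mu_{db}|^2+|\mu_{sb}|^2+\mu_{bb}^2=\ell^2/4.$$

The $d$–$s$ block of $\mu$ thus has trace $-\mu_{bb}$, and its square has trace $\frac12-\frac12\ell^2+\mu_{bb}^2$. Hence

$$|\mu_{db}|^2+|\mu_{sb}|^2\le\frac{\ell^2}4,\qquad(\mu_{dd}-\mu_{ss})^2+4|\mu_{ds}|^2=z^2+\mu_{bb}^2\ge z^2.\tag{A1}$$

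Since $\lambda$ has rank one,

$$|\lambda_{db}|^2+|\lambda_{sb}|^2=z^2\ell^2,\qquad(\lambda_{dd}-\lambda_{ss})^2+4|\lambda_{ds}|^2=\ell^4.\tag{A2}$$

For distinct $i,j,k$, in either basis, the Cauchy-Schwarz inequality gives

$$4|\mu_{ij}|^2\le(1-|n_i|^2)(1-|n_j|^2)=|\lambda_{ij}|^2+|n_k|^2,$$

and so

$$2|\mu_{ij}|\le|\lambda_{ij}|+|n_k|.\tag{A3}$$

For any Hermitian matrix $X$, CKM unitarity implies

$$X_{uc}=V_{ud}V_{cd}^*(X_{dd}-X_{ss})+V_{ub}V_{cb}^*(X_{bb}-X_{ss})+\sum_{i\ne j}V_{ui}X_{ij}V_{cj}^*.$$

We use $|V_{ud}V_{cd}|=0.219$, $|V_{us}|\simeq|V_{cd}|\simeq0.225$, $|V_{ub}|\le0.004$ and $|V_{cb}|\le0.043$. The coefficients of $|X_{ds}|$, $|X_{db}|$ and $|X_{sb}|$ in the last sum are then at most $1$, $0.0428$ and $0.0136$. For $X=\lambda$ or $X=\mu$ we also have $|X_{bb}-X_{ss}|\le1$. Therefore

$$0.219\,|X_{dd}-X_{ss}|\le|X_{uc}|+|X_{ds}|+0.045\sqrt{|X_{db}|^2+|X_{sb}|^2}+0.0002.\tag{A4}$$

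## APPENDIX B: INTEGRALS

The Inami-Lim functions are

$$S_0(x,y)=xy\left[\frac{h(x)-h(y)}{x-y}-\frac3{4(x-1)(y-1)}\right],\qquad h(x)=\frac{(x^2-8x+4)\ln x}{4(x-1)^2},$$

$$Y_0(x)=\frac x8\left[\frac{4-x}{1-x}+\frac{3x\ln x}{(1-x)^2}\right].$$

By partial fractions they can be written as

$$S_0(x,y)=\int_0^\infty\frac{xy\,\omega(t)\,dt}{(t+x)(t+y)},\qquad8Y_0(x)=x+\int_0^\infty\frac{3xt\,dt}{(t+x)(1+t)^2},$$

where

$$\omega(t)=\frac14+\frac{3(1+2t)}{4(1+t)^2},\qquad\frac14\le\omega\le1.$$

It follows that

$$\Delta=\int_0^\infty dt\,\omega(t)\left(\frac{x_1}{t+x_1}-\frac{x_2}{t+x_2}\right)^2.\tag{B1}$$

Let $u_m=\sqrt{x_m}$ and $u=\max(u_1,u_2)$. We will use the elementary inequality $\ln(x/y)/(x-y)\le1/\sqrt{xy}$.

*Lower bound on $\sigma$.* Since $\omega\ge\frac14$,

$$\Delta\ge\frac14\left[x_1+x_2-\frac{2x_1x_2\ln(x_1/x_2)}{x_1-x_2}\right]\ge\frac{(u_1-u_2)^2}4.\tag{B2}$$

With $M_V=gv_\chi/2$, this is the first inequality in Eq. (15).

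*Upper bound on $\sigma$.* By Eq. (B1), $\Delta\le S_0(u^2,u^2)$. Using $\omega\le\frac14+\frac3{2(1+t)}$, we find

$$S_0(x,x)\le\frac x4+\frac{3x\ln x}{2(x-1)}\le\frac x4+\frac32\sqrt x.$$

Thus $\sigma\le\sqrt\kappa\,(u+3)/2$. The assumptions (14) give $\sqrt\kappa\le0.0526$ and $\sqrt\kappa\,u\le1/\sqrt{2\pi}<0.4$, so $\sigma\le0.28$.

*Bound on $\tau$.* The derivative of $S_0(x,x)$ is the average of $\omega$ with the normalized weight $2xt/(t+x)^3$, so it lies between $\frac14$ and $1$. Moreover, $(t+x)(t+1)\ge t(t+1+x)$ gives

$$1\le8Y_0'(x)=1+\int_0^\infty\frac{3t^2\,dt}{(t+x)^2(1+t)^2}\le1+\frac3{1+x}.$$

Hence $0\le E'(x)\le\frac34+\frac3{1+x}$, and $0\le dE/d\sqrt x\le\frac32\sqrt x+3$. Together with Eq. (B2), this yields

$$|\tau|\le\frac\kappa2\Big(\frac32u+3\Big)|u_1-u_2|\le\sqrt\kappa\Big(\frac32u+3\Big)\sigma\le0.76\,\sigma.$$

## APPENDIX C: THE NEUTRAL SCALARS

The field $\Phi$ in Eq. (3) is $\sqrt2\,v/(v_\eta v_\rho)$ times the neutral component of the doublet that has no vacuum expectation value. When this doublet is heavy, with mass $m_A$, its exchange gives

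$$\mathcal H_S=-\frac{2v^2m_im_j}{v_\eta^2v_\rho^2m_A^2}\,\lambda_{ij}^2\,(\bar q_{iL}q_{jR})(\bar q_{iR}q_{jL}).$$

Let $\mathcal R_M$ be the ratio of the matrix element of this operator to that of the operator in Eq. (6). Then

$$a_M=1-\frac{4v^2m_im_j\mathcal R_M}{v_\eta^2v_\rho^2}\,\frac{v_\chi^2}{m_A^2}.$$

The correction is largest for $B_s$, where $m_sm_b\simeq0.11\text{ GeV}^2$ at the TeV scale and $\mathcal R\simeq6$ [11]. For the values $v_\rho=54$ GeV and $v_\eta=240$ GeV used in Ref. [8], we get $|a_M-1|\simeq10^{-3}v_\chi^2/m_A^2$. The condition on $a_M$ in Eq. (14) is thus amply satisfied for $m_A\gtrsim v_\chi$.
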